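\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathscr V}
\newcommand{\C}{\mathscr C}
\newcommand{\A}{\mathscr A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathtt E}
\newcommand{\uE}{\mathtt{uE}}
\newcommand{\Ass}{\mathtt{Ass}}
\newcommand{\uAss}{\mathtt{uAss}}
\newcommand{\unit}{\mathbb I}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
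\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title{Homotopy epimorphisms of operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a homotopy epimorphism of operads is determined by its components in arities $0$ and $1$, completely over a stable base and up to plus constructions over spaces. We deduce that, over a field and over spaces, the unit is the only non-trivial operadic structure on $A$-infinity algebras, or on $E_n$-algebras, which is a property. More generally, over any stable base and for finite $n$, we classify the operadic structures on $E_n$-algebras whose moduli spaces all have trivial $j$-th homotopy group for some $j$. They are built from units and \'etale commutative algebras of scalars.
\end{abstract}

\maketitle

\section{Introduction}

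An associative product determines its unit, if it has one. Muro proved that this fact survives in homotopy theory. To state his result, recall that a morphism of operads $f\colon\cO\to\cP$ is a \emph{homotopy epimorphism} if, for every operad $\cQ$, the map of derived mapping spaces $\Map(\cP,\cQ)\to\Map(\cO,\cQ)$ is up to homotopy an inclusion of components. In this case, for every $\cO$-algebra $A$, the moduli space $\Str_\cP(A)$ of $\cP$-algebra structures extending the given structure is empty or contractible. Being a $\cP$-algebra is then a property of $\cO$-algebras.

We write $\uAss$ for the non-symmetric unital associative operad and $\uE_n$ for the little $n$-cubes operad, $1\leq n\leq\infty$. Their non-unital versions, with nothing in arity $0$, are denoted by $\Ass$ and $\E_n$.

\begin{thm}[{\cite[Theorem 1.2]{units}, \cite[Theorem 5.4.4.5]{HA}}]\label{known}
The inclusions $\Ass\to\uAss$ and $\E_n\to\uE_n$ are homotopy epimorphisms.
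\end{thm}

This has been applied to moduli stacks of algebras \cite{moduli} and to spaces of maps between little cubes operads \cite{HKK}. It raises the question of which other structures are properties. In strict algebra there are many, since every polynomial identity defines an epimorphism of operads. Our first result is that in homotopy theory there are no others. Let $D(\Bbbk)$ be the derived $\infty$-category of a commutative ring $\Bbbk$.

\begin{thm}\label{only}
Let $1\leq n\leq\infty$ and let $f\colon\E_n\to\cP$ be a morphism of operads in spaces, or in $D(\Bbbk)$ for a field $\Bbbk$. Then $f$ is a homotopy epimorphism if and only if $\cP$ is equivalent under $\E_n$ to $\E_n$, to $\uE_n$, or, in the second case, to $0$. The same holds for non-symmetric operads under $\Ass$, with $\uAss$ in place of $\uE_n$.
\end{thm}

This is a consequence of a description of the homotopy epimorphisms between arbitrary operads, in any presentably symmetric monoidal $\infty$-category $\V$. Precise versions, with necessary and sufficient conditions, are Theorems \ref{general} and \ref{stable}.

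\begin{thm}\label{structure}
Let $f\colon\cO\to\cP$ be a morphism of operads in $\V$.
\begin{enumerate}
\item Suppose that $f$ is an equivalence in arities $0$ and $1$. Then $f$ is a homotopy epimorphism if and only if each $f(m)$ is a homotopy epimorphism in $\V$. The latter means an equivalence if $\V$ is stable, and an acyclic map if $\V$ is the $\infty$-category of spaces.
\item Suppose that $\V$ is stable and $f$ is a homotopy epimorphism. Let $U$ be the enveloping algebra of the $\cO$-algebra $\cP(0)$. Then $\cP(1)$-modules form a full subcategory of $U$-modules. A $\cP$-algebra is the same as an $\cO$-algebra under $\cP(0)$ whose underlying $U$-module lies in this subcategory.
\end{enumerate}
\end{thm}

The method also applies to structures which are not unique but have truncated moduli spaces, and for $\E_n$ it gives a complete list. Given a morphism $R\to N$ of commutative algebras in a stable $\V$, define an operad under $\E_n$ by
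\[
\E_n[R\to N]=(R\otimes\uE_n)\times_{N\otimes\uE_n}(N\otimes\E_n).
\]
It is $\fib(R\to N)$ in arity $0$ and $R\otimes\E_n(m)$ in arity $m\geq1$. If $\unit$ is the tensor unit, then $\E_n[\unit\to\unit]=\E_n$ and $\E_n[R\to0]=R\otimes\uE_n$. A commutative algebra $N$ is \emph{idempotent} if $N\otimes N\to N$ is an equivalence. We write $S^n\odot R$ for the tensor of $R$ with the sphere in commutative algebras, so $S^1\odot R$ is Hochschild homology.

\begin{thm}\label{main}
Let $\V$ be stable and let $f\colon\E_n\to\cP$ be a morphism of operads in $\V$. For $1\leq n<\infty$, the following are equivalent:
\begin{enumerate}
\item There is $j\geq0$ such that $\pi_j\Str_\cP(A)$ is trivial for all $\E_n$-algebras $A$ in $\V$ and all base points.
\item The spaces $\Str_\cP(A)$ are all $(n-1)$-truncated.
\item $\cP\simeq\E_n[R\to N]$ under $\E_n$, where $N$ is idempotent and $S^n\odot R\to R$ is an equivalence.
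\end{enumerate}
For $1\leq n\leq\infty$, $f$ is a homotopy epimorphism if and only if $\cP\simeq\E_n[R\to N]$ with both $R$ and $N$ idempotent. In this case $\cP$ determines $R$ and $N$.
\end{thm}

Thus any operadic structure on $A$-infinity algebras which is not made of units and \'etale scalars has, for every $j$, a moduli space with non-trivial $\pi_j$. Over bases other than fields there are properties not covered by Theorem \ref{known}, but they are all local forms of unitality. An example in $D(\mathbb Z)$ is $\E_1[\mathbb Z\to\mathbb Z[1/p]]$, whose object of constants is $\mathbb Z/p^\infty[-1]$. We also determine the homotopy epimorphisms out of the Lie operad and out of every reduced operad of spaces with a binary operation, see Propositions \ref{reduced} and \ref{lie} and Corollary \ref{plus}.

Apart from Theorem \ref{known}, which we use as an input, the closest earlier results concern operads concentrated in arity $1$. Homotopy epimorphisms of associative algebras were compared with homological epimorphisms by Chuang--Lazarev \cite{CL} and Bambozzi \cite{Ba}. For general operads the difficulty comes from constants, since a cell attached in high arity changes all lower arities. We remove it by passing to the enveloping operad of $\cP(0)$, after which colimits can be computed one arity at a time. For operads of spaces with a single constant, related comparisons and filtrations appear in \cite{FTW,GW}. The second step is to show that the constants of $\cP$ are their own center, and hence commutative. This is akin to Ramzi's theorem on homotopy commutative separable algebras \cite{Ram}. We pass from chain complexes to spaces through homology, as in \cite{units}.

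Section \ref{epis} collects formal facts about homotopy epimorphisms. Section \ref{operads} relates them to algebras over operads. Theorem \ref{structure} is proved in Section \ref{arbitrary} and Theorem \ref{main} in Section \ref{cubes}. Section \ref{transfer} treats spaces and non-symmetric operads, and completes the proof of Theorem \ref{only}.

We use the language of $\infty$-categories \cite{HA}, so all limits, colimits and tensor products are derived. Operads have one colour, and are symmetric unless otherwise stated. Modules over associative algebras are left modules.

\section{Homotopy epimorphisms}\label{epis}

Let $f\colon X\to Y$ be a morphism in a cocomplete $\infty$-category. For a space $T$, let $T\odot_XY$ be the tensor of $Y$ with $T$ in the category of objects under $X$. It is the colimit of a diagram indexed by the cone on $T$, with value $X$ at the cone point and constant value $Y$ on $T$.

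\begin{defn}
Let $d\geq-1$. The morphism $f$ is \emph{$d$-cotruncated} if the fibers of $\Map(Y,Z)\to\Map(X,Z)$ are $d$-truncated for all $Z$. It is \emph{cotruncated} if this holds for some $d$, and a \emph{homotopy epimorphism} if it holds for $d=-1$.
\end{defn}

A space $F$ is $d$-truncated if and only if $F\to\Map(S^{d+1},F)$ is an equivalence. Hence $f$ is $d$-cotruncated if and only if the codiagonal
\begin{equation}\label{codiag}
\nabla\colon S^{d+1}\odot_XY\longrightarrow Y
\end{equation}
is an equivalence. For $d=-1$ this is the criterion in \cite[\S2]{units}.

\begin{lem}\label{formal}
\begin{enumerate}
\item The $d$-cotruncated morphisms are closed under composition, push-outs, and colimits in the category of arrows. They are preserved by colimit preserving functors, and reflected by jointly conservative families of such functors.
\item If $h$ is a homotopy epimorphism and $gh$ is $d$-cotruncated, then $g$ is $d$-cotruncated.
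\item A homotopy epimorphism with a retraction is an equivalence.
\item In a stable $\infty$-category, cotruncated morphisms are equivalences.
\end{enumerate}
\end{lem}

\begin{proof}
Statements (1) and (2) are immediate from the definition and \eqref{codiag}. If $rf\simeq1$ then $frf\simeq f$, and a homotopy epimorphism can be cancelled. This proves (3). If $C$ is the cofiber of a $d$-cotruncated morphism, then $\Map(C,C[d+2])$ is $d$-truncated. Its $\pi_{d+2}$ contains the identity of $C$, so $C\simeq0$.
\end{proof}

\begin{rem}\label{acyclic}
The homotopy epimorphisms of spaces are the acyclic maps \cite{Rap}. An acyclic map is bijective on $\pi_0$, and on each component it is the plus construction with respect to a perfect normal subgroup of the fundamental group \cite{HH}. It is an equivalence if these subgroups are trivial.
\end{rem}

From now on, $\V$ is a presentably symmetric monoidal $\infty$-category. Let $u\colon\unit\to N$ be a morphism such that $N\otimes u$ is an equivalence. Then $N$ has a unique commutative algebra structure with unit $u$, it is idempotent, and $\Mod_N$ is a full subcategory of $\V$, see \cite[\S4.8.2]{HA}. If $\V$ is stable, the functors
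\[
\V\longrightarrow\Mod_N,\qquad \V\longrightarrow\V/\Mod_N
\]
are symmetric monoidal, preserve colimits, and are jointly conservative. We call their targets the two \emph{strata} of $N$. The algebra $N$ becomes $\unit$ in the first and $0$ in the second.

\begin{lem}\label{idem}
Let $u\colon\unit\to B$ be a unit up to homotopy for a morphism $\mu\colon B\otimes B\to B$. If $B\otimes u$ and $u\otimes B$ are homotopic, then $B$ is an idempotent algebra.
\end{lem}

\begin{proof}
We have $\mu(B\otimes u)\simeq1$ and
\[
(B\otimes u)\mu\simeq(\mu\otimes B)(B\otimes B\otimes u)\simeq(\mu\otimes B)(B\otimes u\otimes B)\simeq1.\qedhere
\]
\end{proof}

\section{Operads}\label{operads}

An \emph{extension} of $\V$ is a presentably symmetric monoidal $\infty$-category $\C$ with a colimit preserving symmetric monoidal functor $\V\to\C$, which we omit from the notation. If $\C$ is an extension, so are its diagram categories, with the pointwise tensor product. Another extension is the category $\Seq(\V)$ of symmetric sequences with Day convolution, where $\V$ is placed in arity $0$. Let $I$ be the sequence consisting of $\unit$ in arity $1$.

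An \emph{operad} is an associative algebra for the composition product $\circ$ of $\Seq(\V)$. An operad of spaces yields an operad in $\V$, denoted by the same symbol. We use the following standard facts, see \cite{Hau,BCN}.

\begin{enumerate}
\item[(O1)] The category $\Op(\V)$ is presentable and monadic over $\Seq(\V)$. Limits and sifted colimits are computed aritywise. Base change to an extension preserves colimits. So does the full inclusion $\Alg(\V)\subset\Op(\V)$ of associative algebras as operads concentrated in arity $1$.
\item[(O2)] The forgetful functor $\Alg_\cO(\C)\to\C$ is conservative and preserves sifted colimits. The free algebra on $X$ is
$\cO(X)=\coprod_{m\geq0}(\cO(m)\otimes X^{\otimes m})_{h\Sigma_m}$. In particular, the initial algebra is $\cO(0)$.
\item[(O3)] Each object $X$ in $\C$ has an endomorphism operad $\mathtt{End}(X)$ in $\V$, and $\Map(\cO,\mathtt{End}(X))$ is the space of $\cO$-algebra structures on $X$.
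\end{enumerate}

Applying (O3) to the diagram categories $\C^{[k]}$, we see that $\cO\mapsto\Alg_\cO(\C)$ takes colimits of weakly contractible diagrams to limits.

We will also argue \emph{by monadicity}, in the following sense \cite[Corollary 4.7.3.16]{HA}. Consider two categories with geometric realizations, equipped with conservative right adjoint functors to a third category which preserve geometric realizations. A functor between them over the third category is an equivalence if it preserves free objects.

For instance, let $K$ be a commutative algebra and $\cQ$ an operad in $\Mod_K$. We can regard $\cQ$ as an operad in $\V$, and $\Alg_\cQ(\Mod_K)\simeq\Alg_\cQ(\V)$ by monadicity. If $R$ is an idempotent $K$-algebra, the algebras over $R\otimes_K\cQ$ form the full subcategory of $\cQ$-algebras whose underlying $K$-module is an $R$-module.

\begin{rem}\label{free}
A morphism $\cQ\to\cP$ is an equivalence if $\cQ(I)\to\cP(I)$ is, since $\cQ(I)=\cQ$. If $\V$ is pointed or is the category of spaces, it is also enough that $\cQ(X)\to\cP(X)$ be an equivalence for all $X$ in $\V$. Indeed, $\cQ(m)$ is a natural coproduct summand of the free algebra on a coproduct of $m$ copies of $\unit$. In these two cases, therefore, $\cQ\to\cP$ is an equivalence as soon as $\Alg_\cP(\V)\to\Alg_\cQ(\V)$ is.
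\end{rem}

Given $f\colon\cO\to\cP$, the space $\Str_\cP(A)$ is the fiber of $\Alg_\cP(\C)\to\Alg_\cO(\C)$ over $A$. The vanishing of a single homotopy group of all these spaces forces the vanishing of the higher ones.

\begin{prop}\label{detect}
For $f\colon\cO\to\cP$ and $d\geq-1$, the following are equivalent:
\begin{enumerate}
\item $f$ is $d$-cotruncated.
\item $\Str_\cP(A)$ is $d$-truncated for every $\cO$-algebra $A$ in every extension of $\V$.
\item For every $\cO$-algebra $A$ in $\Seq(\V)$, every map $S^{d+1}\to\Str_\cP(A)$ is homotopic to a constant.
\end{enumerate}
If $\V$ is pointed or is the category of spaces, we can replace $\Seq(\V)$ with $\V$ in $(3)$.
\end{prop}

\begin{proof}
The implication $(1)\Rightarrow(2)$ follows from (O3), and $(2)\Rightarrow(3)$ is clear. Assume (3) and put $\cQ=S^{d+1}\odot_\cO\cP$. A $\cQ$-algebra is an $\cO$-algebra $A$ with a map $S^{d+1}\to\Str_\cP(A)$, so restriction along $\nabla\colon\cQ\to\cP$ is essentially surjective. In particular, a free algebra $\cQ(X)$ is the restriction of some $\cP$-algebra $A$. Extend $X\to\cQ(X)\simeq A$ to a morphism of $\cP$-algebras $\cP(X)\to A$. The composite
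\[
\cQ(X)\xrightarrow{\nabla}\cP(X)\longrightarrow A\simeq\cQ(X)
\]
is a morphism of $\cQ$-algebras under $X$, hence it is homotopic to the identity. Moreover, $\nabla$ has a section, given by any point of $S^{d+1}$. Thus $\nabla$ is an equivalence on free algebras, and Remark \ref{free} applies.
\end{proof}

The functor $\cQ\mapsto\cQ(0)$, from operads under $\cO$ to $\cO$-algebras in $\V$, has a left adjoint $B\mapsto\cO_B$, the \emph{enveloping operad}, compare \cite{BM}. Its algebras are the $\cO$-algebras under $B$,
\[
\Alg_{\cO_B}(\C)\simeq\Alg_\cO(\C)_{B/}.
\]
Hence $\cO_B(0)=B$, and $\cO_B=\cO$ if $B=\cO(0)$. The algebra $U=\cO_B(1)$ is the \emph{enveloping algebra} of $B$, and its modules are the operadic $B$-modules. Every $\cO$-algebra under $B$ is a $U$-module. If $R$ is an associative algebra and $B$ is an $R$-module, then $R_B$ consists of $B$ in arity $0$, $R$ in arity $1$, and the initial object elsewhere.

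\begin{lem}\label{slices}
Let $f\colon\cO\to\cP$ be $d$-cotruncated and let $B$ and $A$ be $\cP$-algebras in $\V$. Then $\cO_B\to\cP_B$ is $d$-cotruncated, and $\Map_\cP(B,A)\to\Map_\cO(B,A)$ has $d$-truncated fibers.
\end{lem}

\begin{proof}
For any extension $\C$, the maps of spaces of objects
\[
\Alg_\cP(\C^{[1]})^\simeq\to\Alg_\cO(\C^{[1]})^\simeq,\qquad\Alg_\cP(\C)^\simeq\to\Alg_\cO(\C)^\simeq
\]
have $d$-truncated fibers. Such maps are closed under limits. Taking fibers of the source functors over $B$, we obtain the first claim by Proposition \ref{detect}. For the second, take fibers of the source and target functors over $(B,A)$.
\end{proof}

For the equivalence of the last two conditions in the next lemma, compare \cite{CL,Ba}.

\begin{lem}\label{unary}
Let $\V$ be stable. For a morphism $g\colon U\to R$ in $\Alg(\V)$, the following are equivalent:
\begin{enumerate}
\item $g$ is cotruncated.
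\item $g$ is a homotopy epimorphism.
\item The restriction functor $\Mod_R\to\Mod_U$ is fully faithful, i.e.\ $R\otimes_UR\simeq R$.
\end{enumerate}
If they hold and $U$ is commutative, then $R$ is an idempotent commutative $U$-algebra.
\end{lem}

\begin{proof}
Assume (1). Given two $R$-modules, consider the fiber of the map between their mapping spectra over $R$ and over $U$. By Lemma \ref{slices}, applied to all shifts of the target module, this fiber vanishes. Hence (3) holds. The implication $(3)\Rightarrow(2)$ follows from Proposition \ref{detect}, and $(2)\Rightarrow(1)$ is trivial.

Suppose $U$ is commutative. The subcategory $\Mod_R\subset\Mod_U$ and the kernel of $R\otimes_U-$ are closed under colimits and under tensoring with objects of $\V$. Hence they are tensor ideals of $\Mod_U$, with zero intersection. The second one contains $\fib(g)$, so $\fib(g)\otimes_UM\simeq0$ for every $R$-module $M$. Taking $M=R$, we see that the $U$-module $R$ underlies an idempotent algebra $R'$, and $\Mod_{R'}=\Mod_R$ inside $\Mod_U$. Both $R$ and $R'$ then have the same modules as $R\amalg_UR'$, so they are equivalent to it.
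\end{proof}

\section{The structure theorem for arbitrary operads}\label{arbitrary}

\begin{defn}
Let $B$ be an $\cO$-algebra with enveloping algebra $U$, let $U\to R$ be a morphism of algebras, and suppose that the $U$-module structure of $B$ is extended to $R$. We define the operad
\[
\cO\pair{B,R}=\cO_B\amalg_{U_B}R_B.
\]
\end{defn}

Any morphism $f\colon\cO\to\cP$ yields such data, with $B=\cP(0)$ and $R=\cP(1)$, and factors as
\begin{equation}\label{factor}
\cO\longrightarrow\cO_B\longrightarrow\cO\pair{B,R}\longrightarrow\cP.
\end{equation}
A morphism of operads, or of sequences, is an \emph{aritywise epimorphism} if its components are homotopy epimorphisms in $\V$.

\begin{thm}\label{general}
A morphism $f\colon\cO\to\cP$ is a homotopy epimorphism if and only if, with the above notation, the following conditions hold:
\begin{enumerate}
\item For every $\cO$-algebra $A$ in $\Seq(\V)$, any two points of $\Str_\cP(A)$ yield homotopic morphisms of $\cO$-algebras $B\to A$.
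\item $U\to R$ is a homotopy epimorphism in $\Alg(\V)$.
\item $\cO\pair{B,R}\to\cP$ is an aritywise epimorphism.
\end{enumerate}
\end{thm}

Suppose now that $\V$ is stable. If $U\to R$ is a homotopy epimorphism, we call a $U$-module \emph{local} when it lies in $\Mod_R$. A morphism of $\cO$-algebras $B\to A$ is \emph{local} if it makes $A$ a local module. We say that $(B,R)$ is a \emph{local pair} if $U\to R$ is a homotopy epimorphism and $B$ is local. In this case, by definition of the push-out,
\begin{equation}\label{localalg}
\Alg_{\cO\pair{B,R}}(\V)\subset\Alg_\cO(\V)_{B/}
\end{equation}
is the full subcategory of local morphisms. In particular, $\Str_{\cO\pair{B,R}}(A)$ is the union of the local components of $\Map_\cO(B,A)$.

For a $U$-module $M$, let $\Der(B,M)$ be the space of sections of the trivial square-zero extension $B\oplus M\to B$. A local pair is \emph{\'etale} if $\Der(B,M)$ is contractible for all local $M$.

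\begin{thm}\label{stable}
Let $\V$ be stable and let $f\colon\cO\to\cP$ be cotruncated. Then $(B,R)=(\cP(0),\cP(1))$ is an \'etale pair and $\cO\pair{B,R}\to\cP$ is an equivalence. Conversely, given a local pair $(B,R)$, the morphism $\cO\to\cO\pair{B,R}$ is a homotopy epimorphism if and only if any two local morphisms $B\to A$ with the same target are homotopic.
\end{thm}

We prove both theorems at the end of this section. The key point is the following computation, which allows arbitrary constants.

\begin{lem}\label{colimits}
Let $m\geq1$, and let $\cQ$ be the colimit of a weakly contractible diagram of operads $\cO_i$ whose morphisms are equivalences in arities $<m$. Then each $\cO_i\to\cQ$ is an equivalence in arities $<m$. Moreover, $\cQ(m)$ is the colimit of the $\cO_i(m)$, taken in $\Alg(\V)$ if $m=1$ and in $\V$ if $m\geq2$.
\end{lem}

\begin{proof}
Let $\C_r$ be the extension of $\V$ formed by symmetric sequences in arities $\leq r$, with the truncated Day convolution. For any operad $\cO$, the free algebra in $\C_r$ on the truncation of $I$ is $\cO(I)=(\cO(0),\dots,\cO(r))$. It is initial among $\cO$-algebras equipped with a map from $I$. For $r=m-1$, the restriction functors in our diagram preserve these initial objects. Hence so do the projections from the limit. This is the first claim.

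Let $m=1$. Denote by $\mathscr K_\cO\subset\Alg_\cO(\C_1)$ the full subcategory of algebras $A$ such that $A(0)$ is the initial $\cO$-algebra in $\V$. The functor $\mathscr K_\cO\to\V$, $A\mapsto A(1)$, is conservative and preserves sifted colimits. It has a left adjoint, since the free algebra on an object $Y$ placed in arity $1$ is $(\cO(0),\cO(1)\otimes Y)$, which lies in $\mathscr K_\cO$. By monadicity, $A\mapsto A(1)$ defines an equivalence
\[
\mathscr K_\cO\simeq\Mod_{\cO(1)}.
\]
It commutes with restriction along morphisms of operads which are equivalences in arity $0$. By the first claim $\mathscr K_\cQ=\lim\mathscr K_{\cO_i}$. Therefore $\operatorname{colim}\cO_i(1)\to\cQ(1)$ induces an equivalence of module categories, and so it is an equivalence.

Let $m\geq2$. Now denote by $\mathscr K_\cO$ the category of $\cO$-algebras $A$ in $\C_m$ with a map $I\to A$ such that $\cO(I)\to A$ is an equivalence in arities $<m$. The functor $A\mapsto A(m)$ to the category $\V^{B\Sigma_m}$ of $\Sigma_m$-objects is conservative and preserves sifted colimits. For a $\Sigma_m$-object $Y$ placed in arity $m$, both $Y\otimes I$ and $Y\otimes Y$ are initial in $\C_m$. Hence
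\[
\cO(I\amalg Y)=\bigl(\cO(0),\dots,\cO(m-1),\ \cO(m)\amalg(\cO(1)\otimes Y)\bigr).
\]
This lies in $\mathscr K_\cO$ and defines a left adjoint. By monadicity, $A\mapsto A(m)$ is an equivalence
\[
\mathscr K_\cO\simeq\Mod_{\cO(1)}(\V^{B\Sigma_m})_{\cO(m)/}.
\]
It commutes with restriction along morphisms which are equivalences in arities $<m$, and again $\mathscr K_\cQ=\lim\mathscr K_{\cO_i}$. All the algebras $\cO_i(1)$ are identified with $\cQ(1)$. We conclude that $\cQ(m)$ is the colimit of the $\cO_i(m)$ in $\Mod_{\cQ(1)}(\V^{B\Sigma_m})$, where colimits are computed in $\V$.
\end{proof}

In particular, $\cO\pair{B,R}$ is $B$ in arity $0$ and $U\amalg_UR=R$ in arity $1$. The last morphism in \eqref{factor} is thus always an equivalence in these two arities.

\begin{lem}\label{aritywise}
The free operad functor $\cF$ preserves aritywise epimorphisms. Aritywise epimorphisms of operads are homotopy epimorphisms, and they are closed under colimits in the category of arrows of $\Op(\V)$.
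\end{lem}

\begin{proof}
By Lemma \ref{formal} (1), homotopy epimorphisms in $\V$ are closed under tensor products and colimits. Hence the composition product preserves aritywise epimorphisms. The sequence underlying $\cF(X)$ is the colimit of $F_0=I$, $F_{k+1}=I\amalg(X\circ F_k)$, see \cite[Appendix B]{BCN}. This gives the first claim.

A morphism of operads $g$ is the geometric realization of its bar resolution, whose terms are $\cF(\cF^kg)$. If $g$ is an aritywise epimorphism, then $\cF^kg$ is a homotopy epimorphism of sequences. So $\cF(\cF^kg)$ is a homotopy epimorphism of operads, and hence so is $g$. Finally, the colimit of a diagram of arrows $g_i$ is the geometric realization of $\cF(\operatorname{colim}_i\cF^kg_i)$. Here the inner colimit is taken in $\Seq(\V)$ and the realization is computed aritywise. This gives the last claim.
\end{proof}

\begin{prop}\label{rigid}
Let $g\colon\cQ\to\cP$ be an equivalence in arities $0$ and $1$.
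\begin{enumerate}
\item If $\V$ is stable and $g$ is cotruncated, then $g$ is an equivalence.
\item If $g$ is a homotopy epimorphism, then it is an aritywise epimorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $g$ is $d$-cotruncated and an equivalence in arities $<m$, where $m\geq2$. Applying Lemma \ref{colimits} to $S^{d+1}\odot_\cQ\cP$, we see that $g(m)$ is $d$-cotruncated in $\V$. Now (1) follows from Lemma \ref{formal} (4) by induction on $m$.

For (2), take $d=-1$ and factor $g$ through
\[
\cQ'=\cQ\amalg_{\cF(\cQ(m))}\cF(\cP(m)),
\]
where the free operads are generated in arity $m$. By Lemma \ref{aritywise}, $\cQ\to\cQ'$ is an aritywise epimorphism and a homotopy epimorphism. Thus $\cQ'\to\cP$ is a homotopy epimorphism. We claim that it is an equivalence in arities $\leq m$. For $r<m$, the morphism $\cQ(r)\to\cQ'(r)$ is a homotopy epimorphism with a retraction. So is $\cP(m)\to\cQ'(m)$, by Lemma \ref{formal} (2) applied to $\cQ(m)\to\cP(m)\to\cQ'(m)$. The claim follows from Lemma \ref{formal} (3). Iterating this construction from $m=2$, we write each component of $g$ as a finite composite of homotopy epimorphisms.
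\end{proof}

\begin{proof}[Proof of Theorems \ref{structure}, \ref{general} and \ref{stable}]
Theorem \ref{structure} (1) is Proposition \ref{rigid} (2) together with Lemma \ref{aritywise}, Lemma \ref{formal} (4) and Remark \ref{acyclic}. Theorem \ref{structure} (2) follows from Theorem \ref{stable} and \eqref{localalg}.

Observe that, if $U\to R$ is a homotopy epimorphism, then so are $U_B\to R_B$, by Lemma \ref{slices}, and its push-out $\cO_B\to\cO\pair{B,R}$.

Suppose that $f$ is $d$-cotruncated, and that $d=-1$ or $\V$ is stable. By Lemma \ref{slices}, $\cO_B\to\cP_B=\cP$ is $d$-cotruncated. It is an equivalence in arity $0$, so $U\to R$ is $d$-cotruncated by Lemma \ref{colimits}. Hence $U\to R$ is a homotopy epimorphism, by Lemma \ref{unary} in the stable case. By the observation and Lemma \ref{formal} (2), $\cO\pair{B,R}\to\cP$ is $d$-cotruncated. Proposition \ref{rigid} shows that it is an aritywise epimorphism, and an equivalence if $\V$ is stable. In particular, the conditions in Theorem \ref{general} are necessary, the first one being obvious.

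Conversely, assume those three conditions. By the last two, $\cO_B\to\cP$ is a homotopy epimorphism, so $\Str_\cP(A)$ is a union of components of $\Map_\cO(B,A)$. By the first, there is at most one such component. Hence $f$ is a homotopy epimorphism by Proposition \ref{detect}. The same proposition and \eqref{localalg} give the last statement of Theorem \ref{stable}.

It remains to check that $(B,R)$ is \'etale when $\V$ is stable and $f$ is $d$-cotruncated. Let $M$ be a local module. The space $\Der(B,M)$ is the fiber of
\[
\Map_\cO(B,B\oplus M)\longrightarrow\Map_\cO(B,B)
\]
over the identity. The zero section and the identity are local, so their components are $d$-truncated. Therefore $\pi_j\Der(B,M)=0$ at the zero section for $j\geq d+2$. This also applies to the shifts of $M$, and $\Der(B,M)\simeq\Omega^{d+2}\Der(B,M[d+2])$.
\end{proof}

\section{The classification for stable $E_n$-operads}\label{cubes}

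In this section $\V$ is stable and $1\leq n\leq\infty$. Theorem \ref{main} will follow from Theorem \ref{stable} once we have identified the \'etale pairs for $\E_n$.

Let $\A$ be the category of augmented $\uE_n$-algebras in $\V$. It is symmetric monoidal and its tensor unit is initial. Adjoining a unit, $A\mapsto A^+=\unit\oplus A$, is an equivalence $\Alg_{\E_n}(\V)\simeq\A$, see \cite[Proposition 5.4.4.10]{HA}. Fix an $\E_n$-algebra $B$ with enveloping algebra $U$, and put $K=B^+$. Operadic modules and derivations are the same for $B$ and for $K$. If $n=\infty$, then $U=K$. For finite $n$ we use three known results, where $\Hom_U$ takes values in $\V$.

\begin{enumerate}
\item[(E1)] There is a cofiber sequence of $U$-modules $U\to K\to L[n]$, where the first map is given by the unit and $\Der(B,M)\simeq\Map_U(L,M)$. See \cite{Fr} and \cite[Theorem 7.3.5.1]{HA}.
\item[(E2)] A morphism of $\uE_n$-algebras $\psi\colon K\to T$ has a \emph{centralizer} $Z(\psi)$. This is a $\uE_n$-algebra with $\Map(X,Z(\psi))\simeq\Map_{K/}(K\otimes X,T)$ for all $\uE_n$-algebras $X$. Its underlying object is $\Hom_U(K,T)$, and the canonical morphism $Z(\psi)\to T$ is evaluation at the unit. See \cite[Theorem 5.3.1.30]{HA}.
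\item[(E3)] The algebra $U$ is the factorization homology of $K$ over $S^{n-1}\times\mathbb R$, see \cite{Fr}. If $K$ is commutative, this is $S^{n-1}\odot K$, see \cite[Theorem 5.5.3.8]{HA}.
\end{enumerate}

For finite $n$ and a local pair $(B,R)$, it follows from (E1) that
\begin{equation}\label{etale}
\begin{aligned}
(B,R)\text{ is \'etale}&\iff R\to R\otimes_UK\text{ is an equivalence}\\
&\iff\Hom_U(K,M)\to M\text{ is an equivalence for all local }M.
\end{aligned}
\end{equation}

When $K$ is an augmented commutative algebra, the operad $\E_n[K\to\unit]$ is $B$ in arity $0$ and $K$ in arity $1$. We obtain a morphism $(\E_n)_B\to\E_n[K\to\unit]$, whose arity $1$ component we denote by
\[
\delta\colon U\longrightarrow K.
\]
The action of $U$ on $K$ is through $\delta$. For $n=\infty$ the map $\delta$ is the identity, and for finite $n$ it is induced by $S^{n-1}\to*$.

\begin{lem}\label{central}
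Let $(B,R)$ be an \'etale pair and let $\varphi\colon B\to A$ be local. For every $X$ in $\A$, restriction along $X\to K\otimes X$ is an equivalence
\[
\Map_{\A_{K/}}(K\otimes X,A^+)\longrightarrow\Map_\A(X,A^+).
\]
\end{lem}

\begin{proof}
For $n=\infty$ the tensor product is the coproduct. Let $n$ be finite and let $\varepsilon$ be the augmentation of $K$. The map
\[
Z(\varphi^+)\longrightarrow Z(\varepsilon)\times_\unit A^+
\]
is an equivalence. Indeed, on fibers over $Z(\varepsilon)$, computed in $\V$, it is $\Hom_U(K,A)\to A$, and \eqref{etale} applies. Now map $X$ into both sides and take fibers over the point of $\Map(X,Z(\varepsilon))$ given by the augmentation of $K\otimes X$.
\end{proof}

\begin{lem}\label{commutative}
Let $(B,R)$ be an \'etale pair. Then $K$ underlies an augmented commutative algebra, $U\to R$ factors through $\delta$, and the resulting morphism $K\to R$ makes $R$ an idempotent $K$-algebra.
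\end{lem}

\begin{proof}
For $n=\infty$ this is Lemma \ref{unary}. Let $n$ be finite. Since the tensor unit of $\A$ is initial, $K$ is an algebra in $\A$ over its reduced endomorphism operad \cite[\S2.2]{SY}. The space of operations of arity $m$ of this operad is the fiber $F_m$ of
\[
\Map_\A(K^{\otimes m},K)\longrightarrow\Map_\A(K,K)^m
\]
over the identities. Lemma \ref{central}, with $\varphi=1_B$ and $X=K^{\otimes(m-1)}$, gives $F_m\simeq F_{m-1}$. As $F_0$ is contractible, so are all the $F_m$. Thus $K$ is a commutative algebra in $\A$. By additivity \cite[Theorem 5.1.2.2]{HA}, this is the same as an augmented commutative algebra in $\V$ which restricts to $K$.

The functor $\delta^*\colon\Mod_K\to\Mod_U$ is conservative and has right adjoint $\Hom_U(K,-)$. By \eqref{etale}, the counit is an equivalence on local modules. By a triangle identity, the unit is an equivalence on those $K$-modules whose restriction is local. So $\delta^*$ is an equivalence from the latter, which are the modules over $R\amalg_UK$, to $\Mod_R$. Hence $R\to R\amalg_UK$ is an equivalence in $\Alg(\V)$. This gives the factorization and exhibits $K\to R$ as a push-out of the homotopy epimorphism $U\to R$. Now apply Lemma \ref{unary}.
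\end{proof}

\begin{lem}\label{identify}
Let $K$ be an augmented commutative algebra with augmentation ideal $B$, and let $R$ be an idempotent $K$-algebra such that $B$ is an $R$-module. Regard $R$ as an algebra under $U$ via $\delta$, and consider the idempotent algebra $N=R\otimes_K\unit$.
\begin{enumerate}
\item For finite $n$, $(B,R)$ is an \'etale pair if and only if $S^n\odot R\to R$ is an equivalence.
\item If $(B,R)$ is an \'etale pair, then $\E_n\pair{B,R}\simeq\E_n[R\to N]$ under $\E_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (E3), $K\otimes_UK\simeq S^n\odot K$. Since $K\to R$ is a homotopy epimorphism of commutative algebras and $S^n$ is connected,
\[
R\otimes_UK\simeq R\otimes_K(S^n\odot K)\simeq S^n\odot R.
\]
The condition is therefore necessary, by \eqref{etale}. If it holds, then $R\otimes_UR\simeq(R\otimes_UK)\otimes_KR\simeq R$. So $(B,R)$ is a local pair, and it is \'etale by \eqref{etale}.

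(2) Put $\cP=\E_n\pair{B,R}$, $\cQ=\E_n[K\to\unit]$ and $\cP'=\E_n[R\to N]=R\otimes_K\cQ$. The $\cP'$-algebras form a full subcategory of the $\cQ$-algebras, and they are local when regarded as $\E_n$-algebras under $B$. We claim that, for a $\cQ$-algebra $Y$ and a $\cP'$-algebra $A$, the map
\[
\Map_\cQ(Y,A)\longrightarrow\Map_{(\E_n)_B}(Y,A)
\]
is an equivalence. Restriction preserves sifted colimits, so we may assume that $Y=\cQ(X)$ is free. By the definition of $\cQ$ as a pull-back, $Y$ is the augmentation ideal of $K\otimes\uE_n(X)$. Moreover, $\uE_n(X)$ is the free object of $\A$ on $X$. Hence, by Lemma \ref{central}, both sides restrict by equivalences to $\Map_\V(X,A)$. This proves the claim.

By \eqref{localalg}, the operads $\cP'$ and $\cP'\amalg_{(\E_n)_B}\cP$ have the same algebras in $\V$, so they are equivalent by Remark \ref{free}. We obtain a morphism $\cP\to\cP'$ under $(\E_n)_B$. In arity $0$ it is the equivalence $B\to R\otimes_KB$. In arity $1$ it is an endomorphism of $R$ under $U$, hence homotopic to the identity. Restriction along it is fully faithful by the claim, so it is a homotopy epimorphism by Proposition \ref{detect}. By Proposition \ref{rigid} it is an equivalence.
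\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(2)\Rightarrow(1)$ is clear. If (1) holds, then $f$ is cotruncated by Proposition \ref{detect}, and (3) follows from Theorem \ref{stable} and Lemmas \ref{commutative} and \ref{identify}.

Assume (3) and put $K=R\times_N\unit$. This is an augmented commutative algebra whose augmentation ideal $B\simeq\fib(R\to N)$ is an $R$-module. In the first stratum of $N$ we have $K\simeq R$, and in the second $K\simeq R\times\unit$. Checking in each stratum, we see that $R$ is an idempotent $K$-algebra and $R\otimes_K\unit\simeq N$. By Lemma \ref{identify}, $(B,R)$ is an \'etale pair and $\Str_\cP(A)$ is the space of local morphisms $\varphi\colon B\to A$.

The $n$-fold loop space of $\Str_\cP(A)$ at $\varphi$ is the space of lifts of $\varphi$ along $A^{S^n}\to A$. Heuts and Land \cite[\S2]{HL} proved that $n$-fold loop objects in $\A$ are trivial square-zero extensions of $\unit$. This applies to $\unit^{S^n}=\Omega^n(\unit\times\unit)$. Hence $A^{S^n}\simeq A\otimes\unit^{S^n}$ is the trivial square-zero extension $A\oplus A[-n]$. The space of lifts is then $\Der(B,A[-n])$, which is contractible since $A$ is local. This proves (2).

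We turn to the last statement, where $n$ may be infinite. If $f$ is a homotopy epimorphism, Theorem \ref{stable} and Lemmas \ref{commutative} and \ref{identify} (2) give $\cP\simeq\E_n[R\to N]$ with $N$ idempotent. Base change preserves homotopy epimorphisms, so we can check that $R$ is idempotent in each stratum of $N$.

If $N=\unit$, there is a projection $\cP\to\E_n$. The $\E_n$-algebra $B=\cP(0)$ then has two $\cP$-algebra structures, the initial one and the one restricted along the projection. Their maps of constants $B\to B$ are $1$ and $0$. These must be homotopic, so $B\simeq0$ and $R\simeq\unit$.

If $N=0$, then $\cP=R\otimes\uE_n$. The $\E_n$-algebra $R\otimes R$ has two $\cP$-algebra structures, one for each factor. Hence the two inclusions $R\to R\otimes R$ are homotopic, and Lemma \ref{idem} applies.

Conversely, let $R$ and $N$ be idempotent. In the first stratum of $N$, the morphism $f$ is an equivalence, since $R\otimes N\simeq N$. In the second it is the composite $\E_n\to\uE_n\to R\otimes\uE_n$. The first arrow is a homotopy epimorphism by Theorem \ref{known}, whose case $n=\infty$ is the colimit of the finite cases. The second is one because restriction along it is fully faithful. So $f$ is a homotopy epimorphism by Lemma \ref{formal} (1).

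Finally, $R=\cP(1)$, and the $N$-modules are the $R$-modules $X$ with $\cP(0)\otimes X\simeq0$.
\end{proof}

We end this section with two further applications of Theorem \ref{stable}. An operad of spaces is \emph{reduced} if it is contractible in arities $0$ and $1$.

\begin{prop}\label{reduced}
Let $\cO$ be a reduced operad of spaces with $\cO(2)\neq\varnothing$. The homotopy epimorphisms out of $\cO$ in $\Op(\V)$ are the morphisms $\cO\to B\otimes\cO$ with $B$ an idempotent algebra.
\end{prop}

\begin{proof}
Restriction along such a morphism is fully faithful, so it is a homotopy epimorphism. Conversely, let $\cO\to\cP=\cO\pair{B,R}$ be a homotopy epimorphism. Algebras over an operad of spaces can be tensored together, and so can modules over them. The initial $\cO$-algebra is $\unit$, and a module over it is just an object of $\V$, because $\cO(1)$ is contractible. Hence the $U$-module defined by either inclusion $B\to B\otimes B$ is the $U$-module $B$ tensored with an object of $\V$. Both inclusions are therefore local, and so homotopic.

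A point of $\cO(2)$ gives every $\cO$-algebra a product with a unit up to homotopy. By Lemma \ref{idem}, $B$ is idempotent. Each $\cP$-algebra $A$ is a retract of $B\otimes A$, hence a $B$-module. Taking free algebras, we see that all $\cP(m)$ are $B$-modules. After base change to $\Mod_B$ we may thus assume that $B=\unit$. Then $\cO_B=\cO$ and $U=\unit$. So $R$ is an idempotent algebra over which $\unit$ is a module. Hence $R\simeq\unit$ and $\cP\simeq\cO$.
\end{proof}

\begin{prop}\label{lie}
Let $\Bbbk$ be a field of characteristic $0$. If $\mathtt{Lie}\to\cP$ is a homotopy epimorphism of operads in $D(\Bbbk)$, then it is an equivalence or $\cP\simeq0$.
\end{prop}

\begin{proof}
Write $\cP=\mathtt{Lie}\pair{B,R}$ with $(B,R)$ \'etale. Here $U$ is the universal enveloping algebra of $B$, and derivations are represented by its augmentation ideal. So $\Hom_U(\Bbbk,M)\to M$ is an equivalence for every local module $M$. Thus local modules are trivial, i.e.\ sums of shifts of $\Bbbk$. If $R\simeq0$, then $\cP\simeq0$. Otherwise $\Bbbk$ is a retract of a local module, so all trivial modules are local. The zero morphism $B\to B$ is then local, and therefore homotopic to the identity. We conclude that $B\simeq0$ and $R\simeq U\simeq\Bbbk$.
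\end{proof}

\section{Transference}\label{transfer}

We first pass to non-symmetric operads. For chain complexes and simplicial sets, their $\infty$-categories are presented by the model categories of \cite{nsop}, which are those used in \cite{units}. Define $\Ass[R\to N]$ by the same pull-back as $\E_n[R\to N]$.

\begin{prop}\label{nonsym}
If $\V$ is stable, the homotopy epimorphisms of non-symmetric operads out of $\Ass$ are the morphisms $\Ass\to\Ass[R\to N]$ with $R$ and $N$ idempotent.
\end{prop}

\begin{proof}
Symmetrization replaces the arity $m$ component with a coproduct of $m!$ copies of it. It is left adjoint to the forgetful functor, and it is conservative. So it preserves and reflects homotopy epimorphisms. It takes $\Ass[R\to N]$ to $\E_1[R\to N]$, hence the morphisms in the statement are homotopy epimorphisms.

Let $\Ass\to\cP$ be any homotopy epimorphism. By Theorem \ref{main}, there is $\cP'=\Ass[R\to N]$ as in the statement with the same symmetrization as $\cP$ under $\E_1$. Both morphisms $\cP\to\cP\amalg_\Ass\cP'\leftarrow\cP'$ become equivalences after symmetrization. Therefore they are equivalences.
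\end{proof}

For spaces we use the following observation. A monoid in spaces which has the homology of a point over every prime field is contractible. Indeed, it is connected and acyclic, and its fundamental group is abelian, hence trivial.

\begin{proof}[Proof of Theorem \ref{only}]
Over a field $\Bbbk$, the only idempotent algebras in $D(\Bbbk)$ are $\Bbbk$ and $0$, by the K\"unneth formula. So this case follows from Theorem \ref{main} and Proposition \ref{nonsym}.

For spaces, the listed morphisms are homotopy epimorphisms by Theorem \ref{known}. Conversely, let $f\colon\E_n\to\cP$ be a homotopy epimorphism. Taking chains over a prime field, we obtain a homotopy epimorphism with non-zero target, since $\cP(1)\neq\varnothing$. By the previous case, $\cP(1)$ has the homology of a point over every prime field, and so does $\cP(0)$ unless it is empty. Hence $\cP(1)$ is contractible. If $\cP(0)$ is empty, then $f$ is an equivalence in arities $0$ and $1$, and we put $g=f$.

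Otherwise, choose $e\in\cP(0)$ and $\mu\in\E_n(2)$. Since $\cP(1)$ is connected, $f(\mu)\circ_1e$ and $f(\mu)\circ_2e$ are homotopic to the identity. So $e$ is a unit up to homotopy in every $\cP$-algebra, and it is preserved by all morphisms. By \cite[Theorem 5.4.4.5]{HA}, and by passing to the limit if $n=\infty$, the $\uE_n$-algebras form the subcategory of $\E_n$-algebras with a unit up to homotopy and morphisms preserving it. Therefore $\cP$ and $\cP\amalg_{\E_n}\uE_n$ have the same algebras. By Remark \ref{free} they are equivalent, so $f$ factors through a morphism $g\colon\uE_n\to\cP$. This is a homotopy epimorphism by Lemma \ref{formal} (2). It makes $\cP(0)$ a monoid, so $\cP(0)$ is contractible.

In both cases $g$ is a homotopy epimorphism and an equivalence in arities $0$ and $1$. By Theorem \ref{structure} (1), every $g(m)$ is acyclic. The components of $\uE_n(m)$ are simply connected unless $n=2$, when the fundamental group is a pure braid group. Pure braid groups are iterated extensions of free groups, so they have no non-trivial perfect subgroups. By Remark \ref{acyclic}, $g$ is an equivalence.

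Symmetrization is also conservative for operads of spaces. The non-symmetric case follows as in Proposition \ref{nonsym}, with $\cP'=\Ass$ or $\uAss$.
\end{proof}

\begin{cor}\label{plus}
Let $\cO$ be a reduced operad of spaces with $\cO(2)\neq\varnothing$. A morphism of operads of spaces $f\colon\cO\to\cP$ is a homotopy epimorphism if and only if every $f(m)$ is acyclic.
\end{cor}

\begin{proof}
The condition is sufficient by Lemma \ref{aritywise}. If $f$ is a homotopy epimorphism, Proposition \ref{reduced} shows that $\cP(0)$ and $\cP(1)$ have the homology of a point over every prime field. Both have products with a unit up to homotopy, so their fundamental groups are abelian and they are contractible. Now apply Theorem \ref{structure} (1).
\end{proof}

\end{document}
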